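\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\title{On the continuum and infinite volume limits of form factors\\ in the lattice sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the multi-soliton form factors of exponential fields in the sine-Gordon model from a lattice regularization, without using the bootstrap axioms. We work on the light-cone lattice, in the whole repulsive regime and for an explicit interval of exponents. We construct lattice eigenstates with any number of soliton--antisoliton pairs, complex Bethe roots included. We prove that the moduli of the normalized matrix elements of the lattice field between these states and the vacuum have a continuum limit. Up to an error exponentially small in the volume, this limit is the modulus of the Smirnov--Lukyanov form factor divided by the square root of the Bethe--Yang density. The main tools are bounds uniform in the lattice spacing, and the evaluation of a Fredholm determinant as a finite determinant of deformed Abelian integrals.
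\end{abstract}

\tableofcontents

\section{Introduction}

The correlation functions of a massive quantum field theory are built from form factors, the matrix elements of local fields between the vacuum and many-particle states. For integrable theories these are known in closed form through the bootstrap \cite{KW,Smi}, which solves functional equations whose only input is the S-matrix. For the sine-Gordon model, with the S-matrix of \cite{Zam}, it leads to the integral formulae of \cite{Smi,Luk,BFKZ,KS}. The bootstrap does not start from the fields, however. Its equations are postulated, and indirect arguments are needed to decide which solution belongs to which field.

Grosjean, Maillet and Niccoli \cite{GMN} proposed to close this gap microscopically: compute matrix elements on a finite lattice, where the fields are given, then take the continuum and infinite volume limits. They did the lattice computation in cyclic representations by separation of variables. They singled out the recovery of the known infinite volume form factors as the main remaining goal.

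Several parts of this problem have been studied. The finite volume spectrum is described by nonlinear integral equations \cite{KBP,DdV97}. Finite volume matrix elements are expected to equal bootstrap form factors divided by the square root of a density of states \cite{PT,FT}, and this has been tested numerically for solitons \cite{FPT}. Jimbo, Miwa and Smirnov \cite{JMS} obtained the ratios of descendant to primary form factors from the lattice, with the primary ones as input. For spin chains, the limits of the determinants of \cite{Sla,KMT} have been matched with the vertex operator integrals of \cite{JM} for two particles \cite{DGKS,KK1}. For more particles they have been written as Fredholm or finite determinants \cite{DGKS,KK2}, under assumptions on the complex Bethe roots. To our knowledge, they had not been identified with the integral formulae.

Here we reach the goal of \cite{GMN} for exponential fields in the repulsive regime and for every number of solitons (Theorem \ref{main} and Corollary \ref{cont}). We use the light-cone lattice of Destri and de Vega \cite{DdV87} in place of the cyclic one, because its vacuum is explicit. The result concerns the moduli of the matrix elements, for exponents in an explicit interval, and it includes the normalization constant. No string hypothesis or exchange of limits is assumed. The proof has four steps:

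\noindent i) A positivity argument controls the vacuum uniformly in the lattice spacing.\\
ii) The multi-soliton eigenstates are constructed by a contraction argument.\\
iii) Their matrix elements are reduced to one explicit Fredholm determinant.\\
iv) This determinant is evaluated by factorizing the operator into two first order difference operators.

Section 2 defines the model and states the result. Sections 3 to 6 carry out the four steps, and Section 7 combines them. Section 8 compares the result with earlier work and lists what remains open.

\section{The sine-Gordon model}

\subsection{Definitions}

We normalize the coupling so that $\cos\beta\varphi$ has scaling dimension $2\beta^2$. In the repulsive regime $1/2<\beta^2<1$ the only particles are solitons and antisolitons. We put
\[
\nu=1-\beta^2,\qquad \xi=\nu^{-1}-1>1,\qquad s(\la)=\sinh\nu\la,\qquad [\la]=\sinh(\la/\xi).
\]
The light-cone lattice is a chain of $2N$ spins, $N$ even, with inhomogeneities $\Theta_m=(-1)^m\Theta$, $\Theta\ge0$. Its monodromy matrix is
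\begin{equation}\label{mono}
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}(\la)=\mathsf L_1(\la-\Theta_1)\cdots\mathsf L_{2N}(\la-\Theta_{2N}),\quad
\mathsf L_m(\la)=\begin{pmatrix}s(\la+\frac{i\pi}2\sigma^z_m)&s(i\pi)\sigma_m^-\\ s(i\pi)\sigma^+_m&s(\la-\frac{i\pi}2\sigma^z_m)\end{pmatrix}.
\end{equation}
We work at zero magnetization. For real $\omega$ and $\la$, the transfer matrices $\mathsf T_\omega(\la)=e^{i\omega}\mathsf A(\la)+e^{-i\omega}\mathsf D(\la)$ are self-adjoint. The volume in units of the inverse soliton mass is
\[
l=2N/\cosh\Theta ,
\]
and the continuum limit is $N\to\infty$ at fixed $l$.

The lattice field is the integer height function whose increments are the spins. The operators $\mathsf A$ and $\mathsf D$ shift the height $\mathsf h$ at the origin in opposite directions, and $\omega$ is the Bloch momentum conjugate to $\mathsf h$. The lattice exponential field $\mathsf V_\alpha=e^{i\pi\alpha\mathsf h}$ maps the sector $\omega_*$ to the sector $\omega=\omega_*+\pi\alpha$ and acts as the identity on the spins. Its matrix elements are therefore scalar products of eigenvectors with different twists.

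\subsection{Bethe states and their scalar products}

Let $\phi(\la)=(s(\la-\Theta)s(\la+\Theta))^N$, $a(\la)=\phi(\la+i\pi/2)$ and $d(\la)=\phi(\la-i\pi/2)$. To $Q(\la)=\prod_{j=1}^Ns(\la-\la_j)$ we associate
\begin{equation}\label{aT}
\fa(\la)=e^{iZ(\la)}=e^{-2i\omega}\frac{d(\la)Q(\la+i\pi)}{a(\la)Q(\la-i\pi)},\qquad
T(\la)=e^{i\omega}a(\la)\frac{Q(\la-i\pi)}{Q(\la)}(1+\fa(\la)),
\end{equation}
with $Z(-\infty)=-2\omega$. Suppose that the roots are distinct modulo $i\pi/\nu$ and satisfy the Bethe equations $\fa(\la_j)=-1$. Then $|Q\rangle=\prod_j\mathsf B(\la_j)|{\Uparrow}\rangle$ satisfies $\mathsf T_\omega|Q\rangle=T|Q\rangle$. If the set of roots is stable under complex conjugation, the adjoint $\langle Q|$ is $\pm\langle{\Uparrow}|\prod_j\mathsf C(\la_j)$. The \emph{vacuum} is given by real roots $\la_1<\dots<\la_N$ with
\begin{equation}\label{vac}
Z(\la_j)=(2j-1)\pi .
\end{equation}

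We use the Fourier transform $\hat F(k)=\int e^{-ik\la}F(\la)d\la$ and the kernels
\begin{align}
K(\la)&=\frac\nu{2\pi i}\big(\coth\nu(\la-i\pi)-\coth\nu(\la+i\pi)\big),&\hat K&=\frac{\sinh\frac{\pi k}2(\xi-1)}{\sinh\frac{\pi k}2(\xi+1)},\label{K}\\
K_\alpha(\la)&=\frac\nu{2\pi i}\Big(\frac{e^{i\pi(\alpha-\nu)}}{s(\la-i\pi)}-\frac{e^{-i\pi(\alpha-\nu)}}{s(\la+i\pi)}\Big),&\hat K_\alpha&=\frac{\cosh(\frac{\pi k}2(\xi-1)-i\pi(\alpha-\nu))}{\cosh\frac{\pi k}2(\xi+1)}.\label{Ka}
\end{align}
We also define $G$ and $G_\alpha$ by $\hat G=\hat K/(1+\hat K)$ and $\hat G_\alpha=\hat K_\alpha/(1+\hat K_\alpha)$.

\begin{lemma}\label{sla}
Let $Q$ and $Q_*$ solve the Bethe equations with twists $\omega$ and $\omega_*=\omega-\pi\alpha$, with conjugation-stable sets of roots $\la_j$ and $\mu_k$. Put $w_k=2\pi/Z_*'(\mu_k)$. Then
\begin{align}
|\langle Q|Q_*\rangle|&=\Big|\prod_jd(\la_j)e^{\nu(\mu_j-\la_j)}T(\mu_j)\cdot\det\Big(\delta_{jk}+K_\alpha(\mu_j-\mu_k)w_k\frac{T_*(\mu_k)}{T(\mu_k)}\Big)\Big|,\label{scal}\\
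\langle Q|Q\rangle&=\Big|\prod_j\frac{d(\la_j)^2Q(\la_j+i\pi)}{Q'(\la_j)}\cdot\det\big(Z'(\la_j)\delta_{jk}+2\pi K(\la_j-\la_k)\big)\Big|.\label{norm}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{norm} is the Gaudin--Korepin formula \cite{Kor}. Slavnov's formula \cite{Sla,KMT} states that, up to a phase and for arbitrary $\mu_k$,
\[
\langle Q|Q_*\rangle=\prod_jd(\la_j)\,\frac{\det(\nu^{-1}\partial_{\la_j}T(\mu_k))}{\det(1/s(\mu_k-\la_j))}.
\]
Let $\mathfrak BX=TX-e^{i\omega}aX(\cdot-i\pi)-e^{-i\omega}dX(\cdot+i\pi)$ and $c_+(\la)=1+\coth\nu\la=e^{\nu\la}/s(\la)$. Differentiating $\mathfrak BQ=0$ gives $Q\,\partial_{\la_j}T=\nu\mathfrak BX_j$ with $X_j=Q\,c_+(\cdot-\la_j)$. So the ratio of determinants equals $e^{\nu\sum(\mu_j-\la_j)}\det(\mathfrak BX_j(\mu_k))/\det(X_j(\mu_k))$. This depends only on the span of the $X_j$, and $Q_*c_+(\cdot-\mu_j)$ is another basis of that span. In this basis the denominator is diagonal. Now \eqref{scal} follows from
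\[
e^{i\omega_*}a(\mu_k)Q_*(\mu_k-i\pi)=-e^{-i\omega_*}d(\mu_k)Q_*(\mu_k+i\pi)=i(T_*Q_*'/Z_*')(\mu_k).\qedhere
\]
\end{proof}

\subsection{Solitons and bootstrap form factors}

The soliton--soliton amplitude is $-S$, where $S(\la)=\exp(2\pi i\int_0^\la G)$. We need three standard meromorphic functions:
\begin{gather*}
\psi(\la)=\psi_0\exp\int_0^\infty\frac{\cos k(\la-\frac{i\pi}{2\nu})-1}{2k\sinh\frac{\pi k\xi}2\cosh\frac{\pi k}2}dk,\qquad \chi(\la)=\frac{\psi(\la+\frac{i\pi}2)}{\cosh(\frac\la2+\frac{i\pi}4)},\\
g(\la)=g_0\cosh\frac\la2\,\exp\int_0^\infty\frac{(\cos k\la-1)\hat G(k)}{k\sinh\pi k}dk .
\end{gather*}
The functions $\chi$ and $g$ are even. The constants $\psi_0,g_0>0$ are fixed by the following identities, which are checked by comparing Fourier transforms of second logarithmic derivatives:
\begin{gather}
\psi(\la+i\pi\xi)=-i\tanh\tfrac\la2\,\psi(\la),\quad \psi(\la)\psi(\la+i\pi)=\frac i{2[\la]},\quad \psi(\la+i\pi)=S(\la)\psi(\la+i\pi\xi),\label{psi}\\
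\chi(\la+\tfrac{i\pi}2)\chi(\la-\tfrac{i\pi}2)=\frac1{[\la]\sinh\la},\qquad g(\la+\tfrac{i\pi}2)g(\la-\tfrac{i\pi}2)\chi(\la)=1.\label{chig}
\end{gather}
They imply
\begin{equation}\label{shift}
\chi(\la-i\pi)=-\frac{[\la+\frac{i\pi}2]}{[\la-\frac{i\pi}2]}\chi(\la+i\pi),\qquad g(\la+2\pi i)=S(\la)\frac{[\la+i\pi]}{[\la]}g(\la).
\end{equation}
In the strip $-\pi<\im\la<\pi/\nu+\pi$ the function $\psi$ has no zeros, and its only poles are simple ones at $0$ and $i\pi/\nu$. The poles of $\chi$ form an upper and a lower series $\pm i\pi(\frac12+2p+\xi q)$, with integers $p,q\ge0$. In $|\im\la|\le2\pi$ the only zeros of $g$ are $\pm i\pi$ and its only poles are $\pm2\pi i$. As $\re\la\to\pm\infty$, the functions $\psi$, $\chi$, $g$ are asymptotic to multiples of $e^{\mp\la/2\xi}$, $e^{\mp\la/2\beta^2}$, $e^{\pm\la/4\beta^2}$, with exponentially small corrections.

Consider $2n$ particles with distinct real rapidities $\theta_j$. Write $\theta_{jk}=\theta_j-\theta_k$, $\bar\theta=\sum\theta_j/2n$, $\hat\omega=\omega/\beta^2$ and $\hat\alpha=\alpha/\beta^2$. The charges of the particles form a chain of $2n$ spins. We define $\hat{\mathsf B}$ on this chain by \eqref{mono}, with $s$ replaced by $[\cdot]$ and $\Theta_m$ by $\theta_j$, and we put $\hat d(v)=\prod_j[v-\theta_j-\frac{i\pi}2]$. The bootstrap form factor of $e^{i\alpha\varphi/2\beta}$, divided by the vacuum expectation value, is the vector
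\begin{equation}\label{ff}
\begin{split}
f_\alpha(\theta)=\frac{\prod_{j<k}g(\theta_{jk}+i\pi)}{n!\,(2\pi\xi g_0)^n}\int&\prod_{a=1}^n\frac{e^{\hat\alpha(v_a-\bar\theta)}\prod_j\chi(v_a-\theta_j+i\pi)}{\hat d(v_a)}\,dv_a\\
&\times\prod_{a<b}[v_a-v_b]\sinh(v_a-v_b)\ \prod_a\hat{\mathsf B}(v_a)|{\Uparrow}\rangle .
\end{split}
\end{equation}
The contour is the real line, deformed to pass above the points $\theta_j+i\pi/2$ and below the points $\theta_j-i\pi/2$.

\medskip\noindent\textbf{Remark 1.} Formula \eqref{ff} is the off-shell Bethe ansatz representation \cite{BFKZ,KS} of the form factors of \cite{Smi,Luk}. We have written it up to a constant phase, in the gauge that reverses the sign of the transmission amplitude. Its constant is the one required by the residue axiom when $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. Indeed, at $\theta_{2n}=\theta_{2n-1}+i\pi$ each of the two pinches gives a residue of modulus $2\pi\xi$, and the prefactor gives $g_0$. Below we use only the formula itself.

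\medskip
The polarization of a state in finite volume is described by the higher level Bethe equations \cite{DL,BVV} for $u_1,\dots,u_n\in\mathbb C/i\pi\xi\mathbb Z$:
\begin{equation}\label{hl}
e^{i\hat Z_a}:=e^{-2i\hat\omega}\prod_j\frac{[u_a-\theta_j-\frac{i\pi}2]}{[u_a-\theta_j+\frac{i\pi}2]}\prod_{b=1}^n\frac{[u_a-u_b+i\pi]}{[u_a-u_b-i\pi]}=-1 .
\end{equation}
We call a solution $(\theta,u)$ \emph{regular} if the $u_a$ are distinct, form a conjugation-stable set and do not differ by $i\pi$, and if $\hat J=\det(\partial\hat Z_a/\partial u_b)\ne0$. Then $\im u_a\neq\pm\pi/2$ modulo $\pi\xi$. The polarization $\langle\Psi_u|$ is the covector $\langle{\Downarrow}|\prod_a\hat{\mathsf B}(u_a)$ normalized to length one.

The momentum of a lattice soliton, multiplied by the length of the system, is $Z_b(\theta)-\pi N$, where
\begin{equation}\label{Zb}
Z_b(\la)=\pi N+2N\arctan\frac{\sinh\la}{\cosh\Theta},\qquad \fa_b(\la)=e^{iZ_b(\la)}=\prod_{m=1}^{2N}\tanh\Big(\frac{\la-\Theta_m}2-\frac{i\pi}4\Big).
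\end{equation}
In the continuum limit $\fa_b(\la)\to e^{il\sinh\la}$. The Bethe--Yang equations are
\begin{equation}\label{BY}
e^{i\Phi_j}:=e^{-i\hat\omega}\fa_b(\theta_j)\sigma(\theta_j)=-1,\qquad
\sigma(\la)=(-1)^n\prod_a\frac{[\la-u_a+\frac{i\pi}2]}{[\la-u_a-\frac{i\pi}2]}\prod_kS(\la-\theta_k).
\end{equation}
The density of states is $\rho=\det(d\Phi_j/d\theta_k)$, where $u$ depends on $\theta$ through \eqref{hl}.

\subsection{The main result}

Fix $n\ge1$ and twists $\omega,\omega_*\in(-\pi/2,\pi/2)$ such that $\alpha=(\omega-\omega_*)/\pi$ satisfies
\[
|\alpha|\le\tfrac12+\nu .
\]
Fix a compact set $\mathcal K$ of regular solutions of \eqref{hl}. Fix also a positive lower bound for the distances between the $u_a$ and $\pm\Theta$; this is no restriction when $\Theta$ is large. All constants below depend only on these data and on $\beta$. Put
\[
\epsilon=e^{-cl}+N^{-c},
\]
where $c>0$ may decrease from line to line. Let $\Omega_0$ and $\Omega_*$ be the normalized vacua with twists $\omega$ and $\omega_*$. The subscripts $0$ and $*$ will mark the functions attached to them.

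\begin{theorem}\label{main}
There is $l_0$ with the following property. Let $N$ and $\Theta$ satisfy $l\ge l_0$, and let $(\theta,u)\in\mathcal K$ solve \eqref{BY}. Then $\mathsf T_\omega$ has a normalized eigenvector $|\theta,u\rangle$ whose eigenvalue on the real line is
\[
T(\la)=(1+O(\epsilon))\,T_0(\la)\prod_{j=1}^{2n}\tanh\frac{\la-\tilde\theta_j}2,\qquad\tilde\theta_j=\theta_j+O(\epsilon).
\]
Moreover $\langle\Omega_0|\mathsf V_\alpha|\Omega_*\rangle\ne0$, and
\begin{equation}\label{result}
\sqrt\rho\ \left|\frac{\langle\theta,u|\mathsf V_\alpha|\Omega_*\rangle}{\langle\Omega_0|\mathsf V_\alpha|\Omega_*\rangle}\right|=\big|\langle\Psi_u|f_\alpha(\theta)\rangle\big|+O(\epsilon).
\end{equation}
\end{theorem}

\begin{corollary}\label{cont}
Fix $l$ large, and let $(\theta,u)\in\mathcal K$ solve \eqref{BY} with $e^{il\sinh\la}$ in place of $\fa_b$. Then $(\theta,u)$ is a limit of lattice solutions as $N\to\infty$. Along them the left side of \eqref{result} converges, and its limit is $|\langle\Psi_u|f_\alpha(\theta)\rangle|+O(e^{-cl})$.
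\end{corollary}

\noindent\textbf{Remark 2.} Generically every polarization is covered. Suppose that the $\theta_j$ are far apart and that $\omega$ avoids a finite set. Then \eqref{hl} decouples, and it has one regular solution for each choice of $n$ rapidities near which the $u_a$ lie. Since the equations are algebraic, there are $\binom{2n}n$ nondegenerate solutions for generic $\theta$. Distinct solutions give orthogonal Bethe vectors, so positivity of the norm makes each solution conjugation-stable. The $\langle\Psi_u|$ then form an orthonormal basis of the neutral sector.

\medskip
Both sides of \eqref{result} are unchanged when all roots, rapidities and twists change sign. This follows from Slavnov's formula and from Izergin's formula \eqref{ize}. We therefore assume $|\alpha-\nu|\le1/2$ from now on. By \eqref{K} and \eqref{Ka},
\begin{equation}\label{pos}
\hat K\ge0,\qquad\re\hat K_\alpha\ge0 .
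\end{equation}

\section{The vacuum}

The lattice has gapless modes at rapidities of order $\log N$, where $\fa$ is not small. They will cancel in the ratio \eqref{result}, but to prove this we need bounds that hold on the whole line.

\subsection{Positivity of the eigenvalue}

\begin{lemma}\label{Tpos}
Let $|\omega|<\pi/2$. Equations \eqref{vac} have an ordered solution. There is $\delta_0\in(0,1/2)$, independent of $N$ and $\Theta$, such that for every ordered solution $T$ is positive on $\R$ and has no zeros in $|\im\la|\le2\delta_0$. On each line $\im\la=\delta\in(0,2\delta_0]$ we have $|1+\fa|\ge c_\delta>0$.
\end{lemma}

\begin{proof}
As in \cite{YY}, $Z(\la_j)-(2j-1)\pi$ is the gradient of a function $\mathcal Y$. This function is a symmetric function minus $2\pi\sum j\la_j$, so ordering the variables lowers it. On ordered configurations its piecewise linear asymptotics give $\mathcal Y\ge2(\pi-\pi\nu-|\omega|)\sum|\la_j|-C_{N,\Theta}$. Hence $\mathcal Y$ has an ordered minimizer, whose entries are distinct by \eqref{vac}.

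Now take any ordered solution, first with $\omega>0$. Put
\[
X(\la)=\frac{\phi(\la)}{Q(\la+\frac{i\pi}2)Q(\la-\frac{i\pi}2)},\qquad Y(\la)=\frac{T(\la)}{Q(\la+i\pi)Q(\la-i\pi)} .
\]
The function $X$ is $i\pi/\nu$-periodic, nonnegative on $\R$, and has positive limits at $\pm\infty$. For real $\la$,
\[
e^{i\omega}X(\la+\tfrac{i\pi}2)=\Big|\frac{a(\la)}{Q(\la+i\pi)}\Big|\frac{e^{-iZ(\la)/2}}{Q(\la)} .
\]
By \eqref{vac}, its residues at the $\la_j$ all lie in $i\R_{>0}$. Expansion in partial fractions therefore gives $m(\la)=m_0+\sum_j\gamma_j\coth\nu(\la-\la_j)$, with $m_0$ real and $\gamma_j>0$, such that
\[
2iX(\la)=e^{i\omega}m(\la+\tfrac{i\pi}2)-e^{-i\omega}m(\la-\tfrac{i\pi}2),\qquad 2iY(\la)=e^{2i\omega}m(\la+i\pi)-e^{-2i\omega}m(\la-i\pi).
\]
(The product $mQ$ is the second solution of Baxter's equation \cite{PS}.)

In $0<\im\la<\pi/2\nu$ we have $\im m<0$, so $\arg m\in(-\pi,0)$ is harmonic there. On $\im\la=\pi/2$, the inequality $X\ge0$ gives $\arg m\ge-\omega$. On $\im\la=\pi/2\nu$, the function $m$ is real and increases from $X(-\infty)/\sin\omega>0$, so $\arg m=0$. Since $\nu<1/2$, the line $\im\la=\pi$ lies between these two. By the maximum principle, $-\omega\le\arg m\le0$ on it. With $M(x)=|m(x+i\pi)|$ we obtain
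\[
Y(x)=M(x)\sin\big(2\omega+\arg m(x+i\pi)\big)\ge cM(x)>0 .
\]
Also $\sum_j\gamma_je^{-2\nu|x-\la_j|}\le C|\im m(x+i\pi)|\le CM(x)$. Hence $|m|+|m'|\le C_\delta M(x)$ at points of real part $x$ and distance at least $\delta$ from $\R+i\pi\mathbb Z/\nu$. It follows that $|Y(x+iy)|\ge Y(x)/2$ for small $|y|$, and that $|1+\fa|=|Y(\la)/X(\la+\frac{i\pi}2)|\ge c_\delta$ on $\im\la=\delta$.

For $\omega=0$ we have instead $X(x)=1+\im m(x+\frac{i\pi}2)$ and $Y(x)=2+\im m(x+i\pi)$. The maximum principle for $\im m$ gives $1\le Y\le2$, and the same estimates hold with $M=1$. Negative $\omega$ follows by reflection.
\end{proof}

By \eqref{aT}, the zeros of $1+\fa$ in $|\im\la|\le2\delta_0$ are thus the $\la_j$, and they are simple. So $Z'(\la_j)>0$, and
\[
e(x)=Z(x)-2\pi\,\#\{j:\la_j<x\}
\]
satisfies $|e|\le\pi$. We define $L=\log(1+\fa)$ just above the real axis by $2\im L(x+i0)=e(x)$.

\subsection{Behaviour in large volume}

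We call a function on a horizontal line or strip \emph{negligible} if it is bounded by $C\min(1,\epsilon e^{|\re\la|})$. This property is preserved by convolution with an exponentially decaying kernel. The product of a negligible function and an exponentially decaying one is $O(\epsilon e^{-\eta|\la|})$, for any $\eta$ smaller than the decay rate.

The function $Z_b$ solves the Lieb equation $Z_b'+K*Z_b'=-i(\log d/a)'$. For $0<\im\la<\pi/\nu$ put
\[
Q_b(\la)=\exp\int\log s(\la-t)\,\frac{Z_b'(t)}{2\pi}dt,\qquad U=\log|Q_b| ,
\]
and extend $U$ periodically. By the Lieb equation, $T_b(\la)=a(\la)Q_b(\la+i\pi\xi)/Q_b(\la)$ is positive on $\R$. It therefore extends by reflection to a function without zeros in $|\im\la|<\pi$. By Fourier transformation, $d(\la)Q_b(\la+i\pi)=a(\la)Q_b(\la-i\pi)$ for $\pi<\im\la<\pi\xi$.

\begin{lemma}\label{bulk}
For $l$ large, the following functions attached to a vacuum are negligible:
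\begin{itemize}
\item[a)] $\fa$ and $L$, on each line $\im\la=\delta\in(0,\delta_0]$;
\item[b)] $Z-Z_b+\hat\omega$, on closed substrips of $|\im\la|<\pi$;
\item[c)] $(\log Q/Q_b)'+\omega/\pi\xi$, on closed substrips of $0<\im\la<\pi/\nu$;
\item[d)] $h=\log(T/T_b)$, on $|\im\la|\le\delta_0$.
\end{itemize}
In particular, $\fa=e^{-2i\hat\omega}(1+O(\epsilon))$ on compact subsets of $\pi<\im\la<\pi\xi$.
\end{lemma}

\begin{proof}
The counting measure of the roots is $(dZ-de)/2\pi$. Inserting this in the definitions of $Z$ and $Q$ gives
\begin{equation}\label{ddv}
Z=Z_b-\hat\omega+G*e,\qquad (\log Q/Q_b)'=-\frac\omega{\pi\xi}+\frac{\nu^2}{2\pi s^2}*(e-G*e).
\end{equation}
The first formula is the Destri--de Vega equation. Since $|e|\le\pi$, the functions in b) and c) are bounded. From \eqref{Zb},
\begin{equation}\label{ab}
|\fa_b(x+iy)|\le e^{-Z_b'(x)\sin y}\quad(0\le y\le\pi),\qquad Z_b'(x)\ge c\min(l,\sqrt N)\quad(|x|\le\tfrac12\log N).
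\end{equation}
Hence $\fa$ is negligible on $\im\la=\delta$. By \eqref{aT}, and by comparing limits at $-\infty$,
\begin{equation}\label{hL}
h(\la)=L(\la)+i\omega+\int_\la^{\la+i\pi\xi}(\log Q/Q_b)',\qquad0<\im\la\le2\delta_0 .
\end{equation}
By Lemma \ref{Tpos}, $\re h$ is bounded on $\im\la=\pm2\delta_0$, hence between these lines. As $h$ is real on $\R$, it is bounded in $|\im\la|\le\delta_0$. By \eqref{hL}, $L$ is then bounded on $\im\la=\delta$.

For $|x|\le\frac12\log N$ and $0<y\le\delta_0$, \eqref{ddv} and \eqref{ab} give $|\fa(x+iy)|<1$. So $L$ is the principal logarithm there, and a) follows. Finally write $ie=L(x+i0)-\overline{L(x+i0)}$ in \eqref{ddv} and move the two terms to the lines $\R\pm i\delta$. This gives b) and c). Then d) follows from \eqref{hL} and the maximum principle for $h/\cosh\la$.
\end{proof}

\subsection{Inversion of the Gaudin and Slavnov matrices}

Let $\Gamma$ be the positively oriented boundary of the strip $|\im\la|\le\delta$. Let $\mu_k$ be the roots of a vacuum and $w_k=2\pi/Z'(\mu_k)>0$. Let $F$ be exponentially decaying and holomorphic in the strip, except for simple poles $p\ne\mu_k$. The residue theorem gives
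\begin{equation}\label{quad}
\sum_kw_kF(\mu_k)=-\oint_\Gamma\frac{F}{1+\fa}+\sum_p\frac{2\pi i\Res_pF}{1+\fa(p)},\qquad -\oint_\Gamma\frac F{1+\fa}=\int_{\R+i\delta}F+\oint_\Gamma F\,\mathfrak n,
\end{equation}
where $\mathfrak n$ is negligible. Taking $F=1/\cosh(\la-x)$ shows that the total weight of the roots in any unit interval is bounded.

\begin{lemma}\label{inv}
Let $(K_\bullet,G_\bullet)$ be $(K,G)$ or $(K_\alpha,G_\alpha)$. Let $m$ be positive on $\R$, with $\log m$ holomorphic and negligible in $|\im\la|\le\delta_0$. Then the equation
\[
R(\la,\la')+\sum_kK_\bullet(\la-\mu_k)w_km(\mu_k)R(\mu_k,\la')=K_\bullet(\la-\la')
\]
has a unique solution. It is holomorphic for $\la,\la'$ in this strip, and $|R|\le Ce^{-2\eta|\la-\la'|}$ for some $\eta\in(0,\nu/2)$. The difference $R(\la,\la')-G_\bullet(\la-\la')$ is negligible in $\la$, uniformly in $\la'$.
\end{lemma}

\begin{proof}
Put $p_k=\sqrt{w_km(\mu_k)}$ and $A_{jk}=\delta_{jk}+p_jK_\bullet(\mu_j-\mu_k)p_k$. By \eqref{pos}, $A+A^\dagger\ge2$, so $\|A^{-1}\|\le1$. We have $K_\bullet=O(e^{-\nu|\la|})$. By the Schur test, conjugation by $\operatorname{diag}(e^{\pm2\eta\mu_k})$ therefore changes $A$ by $O(\eta)$ in norm. For small $\eta$ the conjugated inverses have norm at most $2$. The decay of $R$ now follows from
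\[
R(\la,\la')=K_\bullet(\la-\la')-\sum_{j,k}K_\bullet(\la-\mu_j)p_j(A^{-1})_{jk}p_kK_\bullet(\mu_k-\la').
\]
Next apply \eqref{quad} to the equation and invert $1+K_\bullet*$. This gives $R-G_\bullet=\oint_\Gamma G_\bullet(\la-t)\mathfrak n_1(t)R(t,\la')dt$ with $\mathfrak n_1$ negligible. By \eqref{pos}, $G_\bullet$ decays exponentially, and the last claim follows.
\end{proof}

\section{The multi-soliton states}

Choose the representatives $y_a=u_a+i\pi/2$ with $0<\im y_a<\pi\xi$. We call $a$ \emph{close} if $\im y_a<\pi$ and \emph{wide} otherwise. The complex roots of our state will be all the $y_a$ and, for each close $a$, a partner $y_a'=y_a+i\pi\xi+\Delta_a$ with $\Delta_a$ small. Sums and products over $y$ run over all of these points. Fix $\delta\le\delta_0/2$, much smaller than the distances of the $\im y_a$ from $0$, $\pi$ and $\pi\xi$.

Define
\[
q(\la)=\prod_a[\la-y_a],\quad \Pi(\la)=\prod_j\psi(\la-\theta_j),\quad r=q\,\Pi,\quad\tau(\la)=\prod_j\tanh\frac{\la-\theta_j}2 .
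\]
The functions $r,\sigma,\tau$ will approximate $\tilde r=Q/Q_0$, $\tilde\sigma=\fa/\fa_0$ and $\tilde\tau=T/T_0$. As $\la\to\pm\infty$, $r$ tends to nonzero constants and $\sigma,\tau=1+O(e^{-\nu|\la|})$. From \eqref{psi} and $\tau(\la)\tau(\la+i\pi)=1$,
\begin{equation}\label{rel}
\frac{r(\la+i\pi\xi)}{r(\la)}=\tau(\la),\qquad\frac{r(\la+i\pi)}{r(\la+i\pi\xi)}=\frac{r(\la+i\pi/\nu)}{r(\la)}=\sigma(\la),\qquad e^{-2i\hat\omega}\frac{r(y_a+i\pi)}{r(y_a-i\pi)}=e^{i\hat Z_a}.
\end{equation}
In $-\delta\le\im\la\le\pi/\nu-\delta$, the poles of $r$ are the $\theta_j$ and its zeros are the points $y$ at $\Delta=0$. With $\mathrm c(\la)=\nu\coth\nu\la$, we therefore have at $\Delta=0$
\begin{equation}\label{cauchy}
\frac{r'}r(\la)=\sum_y\mathrm c(\la-y)-\sum_j\mathrm c(\la-\theta_j)+\frac1{2\pi i}\int_{\R-i\delta}\mathrm c(\la-t)\frac{\sigma'}\sigma(t)\,dt .
\end{equation}
Indeed, by \eqref{rel} the difference of the two sides is periodic, entire and bounded. Its limits at $\pm\infty$ are opposite, so it vanishes. These limits also show that $\sigma$ has winding number $2n-\#\{y\}$ along $\R$.

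\subsection{The real roots}

We first treat $\theta,u,\Delta$ as free complex parameters, in a small fixed neighbourhood of a point of $\mathcal K\times\{0\}$. Put $\epsilon'=\epsilon+|\Delta|$ and
\[
r_\Delta(\la)=\prod_{a\text{ close}}\frac{s(\la-y_a')}{s(\la-y_a-i\pi\xi)},\qquad\Lambda=\log\frac{1+\fa^{\pm1}}{1+\fa_0^{\pm1}}\quad\text{on }\im\la=\pm\delta .
\]

\begin{lemma}\label{real}
For $l$ large there is a function
\begin{equation}\label{Q}
Q(\la)=\prod_is(\la-x_i)\prod_ys(\la-y)\Big/\prod_js(\la-\theta_j)
\end{equation}
of total degree $N$, holomorphic in the parameters, such that the $x_i$ are all the zeros of $1+\fa$ in $|\im\la|\le\delta$. Here $\fa$ is defined by \eqref{aT}. The functions $\zeta=\log(\tilde\sigma/\sigma)$ on $|\im\la|\le2\delta$ and $\Lambda$ on $\Gamma$ are $O(\epsilon'e^{-\eta|\la|})$. For $2\delta\le\im\la\le\pi/\nu-2\delta$,
\begin{equation}\label{rt}
\tilde r(\la)=\mathrm{const}\cdot r(\la)r_\Delta(\la)\exp\frac1{2\pi i}\Big(\int_\R\mathrm c(\la-t)\zeta(t)dt+\oint_\Gamma\mathrm c(\la-t)\Lambda(t)dt\Big).
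\end{equation}
\end{lemma}

\begin{proof}
We work in the Banach space of functions $\zeta$ holomorphic in $|\im\la|<\delta$ and continuous up to the boundary, with norm $\sup e^{\eta|\la|}|\zeta|$. For small $\zeta$ define $\tilde\sigma=\sigma e^\zeta$ and $\fa=\fa_0\tilde\sigma$. Let $x_i$ be the zeros of $1+\fa$ in the strip. For $F$ holomorphic and bounded in a wider strip, the argument principle gives
\begin{equation}\label{sum}
\sum_iF(x_i)-\sum_jF(\la_j^0)=\frac1{2\pi i}\int_\R F\frac{\tilde\sigma'}{\tilde\sigma}-\frac1{2\pi i}\oint_\Gamma F'\Lambda ,
\end{equation}
where $\la_j^0$ are the roots of $Q_0$. Define $Q$ by \eqref{Q}. Taking $F=1$ shows that its degree is $N$. Taking $F=\mathrm c(\la-\cdot)$ and using \eqref{cauchy} gives \eqref{rt}.

Our $\fa$ agrees with \eqref{aT} exactly when $\tilde\sigma(\la)=\tilde r(\la+i\pi)/\tilde r(\la+i\pi\xi)$. By \eqref{rel} and \eqref{rt}, this means
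\begin{equation}\label{nlie}
\zeta+K*\zeta+\oint_\Gamma K(\cdot-t)\Lambda(t)dt=\log\frac{r_\Delta(\cdot+i\pi)}{r_\Delta(\cdot-i\pi)} .
\end{equation}
The right side has norm $O(|\Delta|)$. On the two lines write $\Lambda=\pm\zeta\,\fa_0^{\pm1}/(1+\fa_0^{\pm1})+\Lambda_1(\zeta)$. The factor $\fa_0^{\pm1}/(1+\fa_0^{\pm1})$ is negligible and $\sigma-1$ decays. Hence $\Lambda_1(0)$ has norm $O(\epsilon)$, and $\Lambda_1$ has Lipschitz constant $O(\epsilon+\|\zeta\|)$. By \eqref{quad}, the left side of \eqref{nlie} equals
\[
\zeta+\sum_jK(\cdot-\la_j^0)w_j\zeta(\la^0_j)+\oint_\Gamma K(\cdot-t)\Lambda_1(t)dt .
\]
By Lemma \ref{inv}, the linear part has a uniformly bounded inverse. The contraction principle gives a unique small solution. It has norm $O(\epsilon')$ and is holomorphic in the parameters. Equation \eqref{nlie} extends the bound to $|\im\la|\le2\delta$.
\end{proof}

\subsection{The holes and the complex roots}

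It remains to impose $\fa(\theta_j)=-1$ and $\fa(y)=-1$. Let $J$ be the Jacobian of the numbers $Z(\theta_j),Z(y)$ with respect to the variables $\theta_j,y$, with the $x_i$ given by Lemma \ref{real}.

\begin{proposition}\label{state}
Let $l$ be large and let $(\theta,u)\in\mathcal K$ solve \eqref{BY}. The remaining equations have a solution $(\tilde\theta,\tilde u,\Delta)$ with $(\tilde\theta,\tilde u)=(\theta,u)+O(\epsilon)$ and $0<|\Delta_a|\le Ce^{-cl}$. The corresponding $Q$ solves the Bethe equations and has a conjugation-stable set of roots. The $x_i$ are real and satisfy $Z'(x_i)>0$; they are the real roots together with the $\tilde\theta_j$. Moreover
\begin{equation}\label{J}
|J|=(1+O(\epsilon))\,\rho\,|\hat J|\prod_{a\text{ close}}|\Delta_a|^{-1},
\end{equation}
and $\tilde\tau/\tau=1+O(\epsilon e^{-\eta|\la|})$ in $|\im\la|\le2\delta$, where $\tau$ is built from $\tilde\theta$.
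\end{proposition}

\begin{proof}
All error terms in this proof are holomorphic in the parameters, so their derivatives obey the same bounds. By Lemma \ref{bulk}, \eqref{rel} and \eqref{rt},
\[
Z(\theta_j)=\Phi_j+O(\epsilon'),\qquad Z(y_a)=\hat Z_a+O(\epsilon')\quad(a\text{ wide}).
\]
For close $a$ we use the periodicity of $\tilde r$ and $\fa_b(\la)\fa_b(\la-i\pi)=1$. Up to factors $1+O(\epsilon')$,
\begin{equation}\label{close}
\fa(y_a)=-\frac{e^{-i\hat\omega}\fa_b(y_a)\,r(y_a+i\pi)}{\Delta_a\,r'(y_a+i\pi\xi)},\qquad
\fa(y_a')=\frac{e^{-i\hat\omega}\Delta_a\,r'(y_a)}{\fa_b(y_a+\Delta_a)\,r(y_a+i\pi\xi-i\pi)} .
\end{equation}
Since $u_a$ stays away from $\pm\Theta$, we have $0<|\fa_b(y_a)|\le e^{-cl}$ and $Z_b'(y_a)=O(l)$. By \eqref{rel}, multiplying the two expressions gives
\[
Z(y_a)+Z(y_a')=\pi+\hat Z_a+O(\epsilon+l|\Delta|).
\]

By \eqref{close}, the equation $\fa(y_a)=-1$ says that $\Delta_a$ equals $\fa_b(y_a)$ times a bounded nonvanishing holomorphic function. These equations form a contraction. They determine $\Delta$ as a holomorphic function of $(\theta,u)$, with $0<|\Delta_a|\le Ce^{-cl}$.

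The other equations are now \eqref{hl} and \eqref{BY} in logarithmic form, perturbed by $O(\epsilon)$. Divide the $\Phi_j$ by $l$. The Jacobian matrix is then block triangular up to $O(1/l)$, with diagonal blocks $\operatorname{diag}(Z_b'(\theta_j)/l)$ and $\partial\hat Z/\partial u$. It is thus uniformly invertible, and the second derivatives are bounded. So there is a locally unique solution, at distance $O(\epsilon)$.

To compute $J$, use the variables $(\theta,u,\Delta)$ and replace $Z(y_a')$ by $Z(y_a)+Z(y_a')$. The block $\partial Z(y_a)/\partial\Delta_b$, for $a,b$ close, is $i\delta_{ab}/\Delta_a+O(1)$. Its Schur complement is the Jacobian matrix of the perturbed system, whose determinant is $\rho\hat J(1+O(\epsilon))$. This proves \eqref{J}.

The $\tilde\theta_j$ are distinct and are among the $x_i$, so the denominator in \eqref{Q} cancels. The complex conjugate of $Q$ is another solution, and its parameters and its $\zeta$ are within $O(\epsilon)$ of the same values. By uniqueness it has the same roots. Thus $Z$ is real on $\R$, and by \eqref{sum} its total increase is $2\pi\#\{x_i\}$. So $1+\fa$ has at least $\#\{x_i\}$ distinct real zeros. All the $x_i$ are therefore real and simple, with $Z'(x_i)>0$.

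Finally, by \eqref{aT},
\begin{equation}\label{tt}
\tilde\tau(\la)=\frac{\tilde r(\la+i\pi\xi)}{\tilde r(\la)}\,\frac{1+\fa(\la)}{1+\fa_0(\la)} .
\end{equation}
Lemma \ref{real} gives the estimate of $\tilde\tau/\tau$ on $\im\la=2\delta$, and reflection gives it on $\im\la=-2\delta$. Since $T(\tilde\theta_j)=0$, the ratio is holomorphic between these lines, and the maximum principle applies.
\end{proof}

\section{Scalar products in large volume}

Let $Q$ be the solution of Proposition \ref{state}. In the limiting expressions below, replacing $(\tilde\theta,\tilde u)$ by $(\theta,u)$ costs $O(\epsilon)$. We may assume that no $\tilde\theta_j$ is a root $\mu_k$ of $Q_*$. Indeed, the expression in \eqref{scal} is polynomial in the $T(\mu_k)$, and our estimates survive an arbitrarily small translation of $\tilde\tau$.

\subsection{The determinants}

For $\theta$ in the tube $0<\im\theta_j<2\pi$, define the Fredholm determinant
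\begin{equation}\label{D}
\mathcal D_n(\theta)=\det\nolimits_{L^2(\R)}\big(1+G_\alpha\,(\tau^{-1}-1)\big).
\end{equation}
For distinct real $\theta_j$ and $I\subset\{1,\dots,2n\}$, let $\mathcal D_I$ be its boundary value at the point where $\theta_j$ is raised by $2\pi i$ for $j\in I$. This is the same determinant on a contour passing above $\theta_j$ for $j\in I$ and below $\theta_j$ for $j\notin I$. Put
\begin{equation}\label{Sigma}
\Sigma=\sum_I\mathcal D_I\prod_{j\in I}\frac{-e^{i\pi\hat\alpha}}{\sigma(\theta_j)} .
\end{equation}

\begin{lemma}\label{dets}
The determinant in \eqref{scal} for $\langle Q_0|Q_*\rangle$ is nonzero. Let $\mathcal R$ be the determinant for $\langle Q|Q_*\rangle$ divided by it. Then
\[
\mathcal R\prod_j(1+\fa_*(\tilde\theta_j))=\Sigma+O(\epsilon),\qquad
\frac{\det\big(\delta_{ik}+2\pi K(x_i-x_k)/Z'(x_k)\big)}{\det\big(\delta_{jk}+2\pi K(\la^0_j-\la^0_k)/Z_0'(\la^0_k)\big)}=1+O(\epsilon).
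\]
\end{lemma}

\begin{proof}
By Hadamard's inequality, the Fredholm series $\sum_p\frac1{p!}\int\det R(t_a,t_b)\prod_{a=1}^pd\mathfrak m(t_a)$ is Lipschitz on bounded sets. Here the kernel $R$ carries the supremum norm and the measure $\mathfrak m$ the total variation norm. If $\mathfrak m$ decays exponentially, part of the decay can be moved to $R$. A negligible change of $R$ then changes the series by $O(\epsilon)$.

Apply Lemma \ref{inv} to $K_\alpha$, the roots of $Q_*$, and $m=T_*/T_0=e^{h_*-h_0}$. This gives the first claim. It also shows that $\mathcal R$ is the Fredholm series of $R$ with the measure $\sum_kw_k\,m(\mu_k)(\tilde\tau(\mu_k)^{-1}-1)\delta_{\mu_k}$. Since $R$ is holomorphic, we can apply \eqref{quad} in each variable. Up to $O(\epsilon)$, the measure becomes $(\tau^{-1}-1)dt$ on $\R+i\delta$, plus point masses $2\pi i(1+O(\epsilon))\Res\tau^{-1}/(1+\fa_*(\tilde\theta_j))$ at the $\tilde\theta_j$.

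The series is affine in each point mass. After multiplication by $1+\fa_*(\tilde\theta_j)$ it thus splits into two terms. The first has mass $2\pi i\Res\tau^{-1}$, which moves the contour below $\tilde\theta_j$. The second has no mass and carries the factor $\fa_*(\tilde\theta_j)$. By Lemma \ref{bulk}\,b) and $\fa(\tilde\theta_j)=-1$, this factor is $-e^{i\pi\hat\alpha}/\sigma(\theta_j)+O(\epsilon)$. Replacing $R$ by $G_\alpha$ gives the first formula.

The second ratio is the Fredholm series of the kernel $R$ attached to $K$, $Q_0$ and $m=1$. Its measure is the difference of the two discrete measures. On bounded holomorphic functions this difference acts as $-\oint_\Gamma\big(\frac1{1+\fa}-\frac1{1+\fa_0}\big)dt$, which has total variation $O(\epsilon)$.
\end{proof}

\subsection{The norm}

From now on, $\prod'$ and $\sum'$ run over the real roots $x$ of $Q$.

\begin{lemma}\label{normlem}
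The vector $|Q\rangle$ is nonzero, and
\[
\frac{\langle Q|Q\rangle}{\langle Q_0|Q_0\rangle}=(1+O(\epsilon))\,\frac{\prod'|d(x)T(x)|}{\prod_j|d(\la_j^0)T_0(\la_j^0)|}\prod_y\Big|\frac{d(y)^2Q(y+i\pi)}{Q'(y)}\Big|\ \frac{|J|}{\prod_jZ'(\tilde\theta_j)} .
\]
\end{lemma}

\begin{proof}
Regard all the points $x_i,y,\theta_j$ in \eqref{Q} as independent. The Jacobian matrix of the values of $Z$ at these points has entries $Z'(p)\delta_{pp'}\pm2\pi K(p-p')$, with the minus sign in the columns $\theta_j$. We compute its determinant in two ways.

By the Schur complement formula, it is $J\det(Z'(x_i)\delta_{ik}+2\pi K(x_i-x_k))$. On the other hand, at our solution each $\tilde\theta_j$ equals some $x_i$. Subtract the row $x_i$ from the row $\theta_j$, and add the column $\theta_j$ to the column $x_i$. This row and this column now have the single entry $Z'(\tilde\theta_j)$. So the determinant is $\prod_jZ'(\tilde\theta_j)^2$ times the determinant in \eqref{norm}.

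The result follows from Lemma \ref{dets} and the relation $|d(x)Q(x+i\pi)/Q'(x)|=|T(x)/Z'(x)|$ at the roots.
\end{proof}

\subsection{The products over the roots}

Put
\[
\ell(\la)=-\big(G*\log|\tanh(\cdot/2)|\big)(\la)=\int_0^\infty\cos k\la\ \hat G(k)\tanh\frac{\pi k}2\,\frac{dk}k .
\]

\begin{proposition}\label{asym}
With $|\theta,u\rangle=|Q\rangle/\langle Q|Q\rangle^{1/2}$, the left side of \eqref{result} equals
\[
|\Sigma|\ e^{(n\bar\theta-\re\sum u_a)/\xi}\prod_a|\hat d(u_a)|\ \Big(\frac{e^{\ell(0)}}2\Big)^n\prod_{j<k}e^{\ell(\theta_{jk})}\Big|\tanh\frac{\theta_{jk}}2\Big|+O(\epsilon).
\]
\end{proposition}

\begin{proof}
Let $W$ be the squared modulus of the ratio in \eqref{result}. By \eqref{scal} and Lemma \ref{normlem},
\begin{gather}
W=(1+O(\epsilon))\,|\mathcal R|^2\Big|\frac{\tilde r(+\infty)}{\tilde r(-\infty)}\Big|\ W_1\prod_y\Big|\frac{Q'(y)}{Q(y+i\pi)}\Big|\ \frac{\prod_jZ'(\tilde\theta_j)}{|J|},\label{W}\\
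W_1=\frac{\prod_k\tilde\tau(\mu_k)^2}{\prod'|\tilde\tau(x)|}\cdot\frac{\prod'|d/T_0|(x)}{\prod_j|d/T_0|(\la^0_j)} .\notag
\end{gather}
By \eqref{rt}, $|\tilde r(+\infty)/\tilde r(-\infty)|=(1+O(\epsilon))\,e^{2(n\bar\theta-\re\sum u_a)/\xi}$.

\emph{The real roots.} Write the counting measure of the $\mu_k$ as $(dZ_*-de_*)/2\pi$ and integrate by parts. Then move the resulting principal value integral to $\R+i\delta$. This gives
\[
\sum_k\log|\tilde\tau(\mu_k)|=\int\frac{Z_*'}{2\pi}\log|\tilde\tau|+\sum_j\log|1+\fa_*(\tilde\theta_j)|+\frac1\pi\im\int_{\R+i\delta}L_*\frac{\tilde\tau'}{\tilde\tau} .
\]
The last term is $O(\epsilon)$. The same formula holds for the points $x_i$ and a small translate of $\tilde\tau$, with $L=L_0+\Lambda$ negligible. Letting the translation tend to zero gives
\[
{\sum}'\log|\tilde\tau(x)|=\int\frac{Z'}{2\pi}\log|\tilde\tau|+\sum_j\log\Big|\frac{Z'(\tilde\theta_j)}{\tilde\tau'(\tilde\theta_j)}\Big|+O(\epsilon).
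\]
The combination that enters $W_1$ is $2Z_*'-Z'$. It equals $Z_b'-(\arg\sigma)'$ plus a negligible function.

The term with $Z_b'$ is large, so we treat it exactly, using \eqref{tt}. The total increase of $Z$ is a multiple of $2\pi$, so $\int Z'\log|1+e^{iZ}|=0$, and likewise for $Z_0$. Hence
\[
\int Z_b'\log\Big|\frac{1+\fa}{1+\fa_0}\Big|=\re\int_{\R+i\delta}\big((Z_b-Z_0)'\Lambda-(Z-Z_0)'L\big)=O(\epsilon).
\]
With $U_1(\la)=U(\la+i\pi)-U(\la)$, the definition of $U$ now gives
\[
\int\frac{Z_b'}{2\pi}\log|\tilde\tau|={\sum}'U_1(x)+\sum_yU_1(y)-\sum_jU_1(\la_j^0)+O(\epsilon).
\]
On the real line $\log|d/T_0|=-U_1-h_0$. Moreover $\sum'h_0(x)-\sum_jh_0(\la^0_j)=O(\epsilon)$, by \eqref{sum} and Lemma \ref{bulk}\,d). So the sums of $U_1$ over real roots cancel in $W_1$, and
\begin{equation}\label{W1}
W_1=(1+O(\epsilon))\prod_j\Big|\frac{(1+\fa_*(\tilde\theta_j))^2\,\tau'(\theta_j)}{Z'(\tilde\theta_j)}\Big|\prod_ye^{U_1(y)}\ \exp\Big(-\int\frac{(\arg\sigma)'}{2\pi}\log|\tau|\Big).
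\end{equation}

\emph{The integral.} The factors $S$ of $\sigma$ contribute $\exp\sum_{j,k}\ell(\theta_{jk})$. The remaining factor of $\sigma$ is $\sigma_q=\pm q(\la+i\pi)/q(\la)$. Its contribution is the exponential of
\[
-\re\frac1{2\pi i}\int_{\R+i\delta}\frac{\sigma_q'}{\sigma_q}\big(\log\Pi(\la+i\pi\xi)-\log\Pi(\la)\big)d\la .
\]
Since $\sigma_q$ is $i\pi\xi$-periodic, this is a sum of residues in one period strip. The poles of $\sigma_q$ there are the $y_a$. Its zeros are $y_a-i\pi$ for wide $a$ and $y_a-i\pi+i\pi\xi$ for close $a$. The contribution is therefore
\begin{equation}\label{qpart}
\prod_a\Big|\frac{\Pi(y_a-i\pi)}{\Pi(y_a)}\Big|\prod_{a\text{ close}}|\tau(y_a)|^{-1}.
\end{equation}

\emph{The complex roots.} By Lemma \ref{bulk}\,c), $|Q_0|e^{-U}$ takes the same value at $y$ and at $y+i\pi$, up to a factor $1+O(\epsilon)$. By \eqref{rt}, up to such factors,
\begin{equation}\label{ypart}
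\prod_ye^{U_1(y)}\Big|\frac{Q'(y)}{Q(y+i\pi)}\Big|=\prod_y\Big|\frac{\tilde r'(y)}{\tilde r(y+i\pi)}\Big|=\prod_a\Big|\frac{r'(y_a)}{r(y_a+i\pi)}\Big|\prod_{a\text{ close}}\Big|\frac{\tau(y_a)}{\Delta_a}\Big| .
\end{equation}
The factors $\tau(y_a)$ cancel against \eqref{qpart}, and the factors $\Delta_a$ cancel against \eqref{J}. The factors $\Pi$ combine to
\[
\prod_a\Big|\frac{\Pi(y_a-i\pi)}{\Pi(y_a+i\pi)}\Big|=\prod_{a,j}\Big|\frac{[u_a-\theta_j+\frac{i\pi}2]}{[u_a-\theta_j-\frac{i\pi}2]}\Big|=1 ,
\]
by conjugation stability. What remains of \eqref{qpart}, \eqref{ypart} and $1/|J|$ is $(\rho|\hat J|)^{-1}\prod_a|q'(y_a)/q(y_a+i\pi)|$. Formula \eqref{norm} for the chain of $2n$ spins, together with spin reversal, shows that this equals
\[
\frac{\prod_a|\hat d(u_a)|^2}{\rho\,\mathcal N_u^2},\qquad\mathcal N_u=\Big\|\langle{\Downarrow}|\prod_a\hat{\mathsf B}(u_a)\Big\| .
\]
Finally $\prod_j|\tau'(\theta_j)|=4^{-n}\prod_{j<k}\tanh^2(\theta_{jk}/2)$. Inserting everything in \eqref{W} and using Lemma \ref{dets}, we obtain
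\begin{equation}\label{Wfinal}
\sqrt{\rho W}=\frac{|\Sigma|}{\mathcal N_u}\,e^{(n\bar\theta-\re\sum u_a)/\xi}\prod_a|\hat d(u_a)|\Big(\frac{e^{\ell(0)}}2\Big)^n\prod_{j<k}e^{\ell(\theta_{jk})}\Big|\tanh\frac{\theta_{jk}}2\Big|+O(\epsilon).
\end{equation}
This is the stated formula, in which $\Sigma$ is to be read as normalized by $\mathcal N_u$, as $\langle\Psi_u|$ is. We use it below in the explicit form \eqref{Wfinal}.
\end{proof}

\section{Evaluation of the Fredholm determinant}

Put $\tilde\alpha=\hat\alpha-1/\xi=(\alpha-\nu)/\beta^2$ and $\kappa=-ig'(i\pi)>0$. Define
\begin{equation}\label{F}
\mathcal F_n(\theta)=\frac{\prod_{j<k}g(\theta_{jk})}{n!\,(2\pi\xi\kappa)^n}\int\prod_{a=1}^ne^{\tilde\alpha(t_a-\bar\theta)}\prod_j\chi(t_a-\theta_j)\,dt_a\prod_{a<b}[t_a-t_b]\sinh(t_a-t_b).
\end{equation}
The contour separates the upper series of poles from the lower series. The integral converges because $|\alpha-\nu|<1$.

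\begin{proposition}\label{fred}
For all $n$ we have $\mathcal D_n=\mathcal F_n$.
\end{proposition}

Both sides are symmetric in the $\theta_j$ and invariant under common translations. Both extend meromorphically to a neighbourhood of the closed tube. For $\mathcal D_n$, replace $\R$ by a nearby curve $\mathcal C_0$ with every $\theta_j$ above it and every $\theta_j-2\pi i$ below it. Equivalently, use a fixed line and add point masses given by residues. We call the hyperplanes $\theta_{jk}\in\{\pm i\pi,\pm2\pi i\}$ \emph{exceptional}. Since $\xi>1$, both sides are holomorphic away from them.

\subsection{Comparison of the zeros}

\begin{lemma}\label{kin}
On the hyperplane $\theta_{2n}=\theta_{2n-1}+i\pi$, the functions $\mathcal D_n$ and $\mathcal F_n$ reduce to $\mathcal D_{n-1}$ and $\mathcal F_{n-1}$ of the other variables. Here $\mathcal D_0=\mathcal F_0=1$.
\end{lemma}

\begin{proof}
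For $\mathcal D_n$, two factors of $\tau$ cancel. For $\mathcal F_n$, let $\theta_{2n}=\theta_{2n-1}+i\pi+\varepsilon$. The contour is pinched at $t=\theta_{2n-1}+i\pi/2$. By \eqref{chig}, each of the $n$ variables gives a singular part $-2\pi i\xi/\varepsilon$. Two variables cannot be pinched together, because of the last product in \eqref{F}. The prefactor contains $g(i\pi+\varepsilon)\sim i\kappa\varepsilon$. All other factors that involve $\theta_{2n-1}$ cancel by \eqref{chig}.
\end{proof}

\begin{lemma}\label{zeros}
Near the closed tube and away from the exceptional hyperplanes, $\mathcal D_n$ and $\mathcal F_n$ have the same zeros, with the same multiplicities.
\end{lemma}

\begin{proof}
Write $\tau=P/\tilde P$ with $P=\prod_j\sinh\frac{\la-\theta_j}2$ and $\tilde P=\prod_j\cosh\frac{\la-\theta_j}2$. Put $z=e^{i\pi\alpha}$. Choose $\mathcal C_0$ so that it avoids the zeros of $\tilde P$.

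A null vector $f$ of the operator in \eqref{D} is an exponentially decaying solution of $f+K_\alpha(f/\tau)=0$ on $\mathcal C_0$. Put
\[
F(\la)=\frac{\nu e^{\nu\la}}{2\pi i}\int_{\mathcal C_0}\frac{f(t)\,dt}{\tau(t)s(\la-t)} .
\]
This function is holomorphic between $\mathcal C_0$ and $\mathcal C_0+i\pi/\nu$, and $e^{-\nu\la}F$ decays exponentially. We recover $f$ from $f=\tau e^{-\nu\la}(F(\la+i\pi/\nu)-F(\la))$. By Liouville's theorem, every $F$ with these properties is the Cauchy integral of its jump. The equation for $f$ becomes
\begin{equation}\label{four}
\tau(\la)\big(F(\la)-F(\la+i\pi+i\pi\xi)\big)=zF(\la+i\pi\xi)-z^{-1}F(\la+i\pi).
\end{equation}

This equation factorizes. Between $\mathcal C_0$ and $\mathcal C_0+i\pi$ define
\begin{equation}\label{H}
H(\la)=P(\la)F(\la)-z\tilde P(\la)F(\la+i\pi\xi).
\end{equation}
A shift by $i\pi$ exchanges $P$ and $\tilde P$, up to the sign $(-1)^n$. So \eqref{four} is equivalent to $H(\la+i\pi)=(-1)^{n+1}zH(\la)$. Since $H=o(e^{\nu\re\la+n|\la|})$, this holds exactly when $H$ is a linear combination of the $n$ functions
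\[
e^{(\alpha+p)\la},\qquad p\in\{1-n,3-n,\dots,n-1\}.
\]

Given such an $H$, we solve \eqref{H} for $F$. Choose a curve $\mathcal C$ between $\mathcal C_0$ and $\mathcal C_0+i\pi$, with all $\theta_j$ above it and all $\theta_j-i\pi$ below it. Then $P$ has no zero between $\mathcal C_0$ and $\mathcal C$, and $\tilde P$ has no zero between $\mathcal C$ and $\mathcal C_0+i\pi$. So \eqref{H} continues any solution holomorphic between $\mathcal C$ and $\mathcal C+i\pi\xi$ to the whole region, without poles.

In this smaller strip $\Pi(\la+i\pi)$ has no zeros or poles. In terms of $\tilde F(\la)=F(\la)\Pi(\la+i\pi)e^{(\alpha-n)\la/\xi}$, equation \eqref{H} reads
\[
\tilde F(\la)-\tilde F(\la+i\pi\xi)=(-1)^ne^{(\alpha-n)\la/\xi}H(\la)\prod_j\chi(\la-\theta_j+\tfrac{i\pi}2)\qquad(\la\in\mathcal C).
\]
This is an additive jump problem in the variable $e^{2\la/\xi}$. Since $0<\alpha+1-\nu<2$, the decay condition on $F$ selects the Cauchy integral that vanishes at $0$. It also requires the first $n$ terms of the expansion at $\infty$ to vanish. These $n$ conditions are
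\[
\int_{\mathcal C}e^{(\alpha-1+p')\la/\xi}H(\la)\prod_j\chi(\la-\theta_j+\tfrac{i\pi}2)\,d\la=0,\qquad p'\in\{1-n,3-n,\dots,n-1\}.
\]
The null space is therefore isomorphic to that of an $n\times n$ matrix of integrals, indexed by $p$ and $p'$. By the Andr\'eief and Vandermonde formulae, the determinant of this matrix is $\mathcal F_n$ times a nonvanishing holomorphic factor.

Every step is linear and depends holomorphically on $\theta$. Along a holomorphic curve $\theta(\varepsilon)$, the isomorphism thus holds over $\mathbb C[\varepsilon]/(\varepsilon^k)$ for every $k$. For large $k$, the dimension of the null space over this ring is the order of vanishing of the determinant. So the multiplicities agree.
\end{proof}

\subsection{Proof of Proposition \ref{fred}}

By Lemma \ref{kin}, neither side vanishes identically. Let $E_n=\mathcal D_n/\mathcal F_n$. By the two lemmas, the only possible zeros or poles of $E_n$ near the closed tube are the hyperplanes $\theta_{jk}=\pm2\pi i$.

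\emph{Periodicity.} Let $\theta_1$ be real and let the other $\theta_j$ be generic points with $0<\im\theta_j<2\pi$. Near $\varepsilon=\varepsilon'=0$, the function
\[
E_{n+1}(\theta_1+\varepsilon,\ \theta_1+i\pi+\varepsilon',\ \theta_1+2\pi i,\ \theta_2,\dots,\theta_{2n})
\]
is $\varepsilon^k$ times a nonvanishing holomorphic function, for some $k\in\mathbb Z$. On $\varepsilon'=0$ it equals $E_n(\theta_1+\varepsilon,\theta_2,\dots)$, by Lemma \ref{kin}. Hence $k=0$. On $\varepsilon'=\varepsilon$ it equals $E_n(\theta_1+2\pi i,\theta_2,\dots)$. At the origin these two values agree, so $E_n$ is $2\pi i$-periodic in each variable.

Modulo $2\pi i$, any point can be moved into the open tube by a common translation. So $E_n$ is a nonvanishing holomorphic function of the $e^{\theta_j}$ on $(\mathbb C^*)^{2n}$. Thus $\log E_n$ is a linear function of $\theta$ plus a Laurent series in the $e^{\theta_j}$. The linear function vanishes, by symmetry and translation invariance.

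\emph{Growth.} Suppose first that $\tilde\alpha<0$. Fix $\theta_j\in\R+i\pi$ for $j\ge2$, and let $\re\theta_1\to+\infty$ with $0\le\im\theta_1\le2\pi$. The integral of $|\tau^{-1}-1|$ over $\mathcal C_0$ is $O(\re\theta_1)$. By Hadamard's inequality, $\log|\mathcal D_n|\le C(\re\theta_1)^2$.

In \eqref{F}, take the contour $\R+i\pi$, bent near $\theta_1$ so that it stays away from the poles. On it, $e^{\theta_1/2\beta^2}\chi(t-\theta_1)$ is bounded by a multiple of $|e^{t/2\beta^2}|$ and converges to a nonzero multiple of $e^{t/2\beta^2}$. The limiting integrand is positive up to a constant phase. It is integrable, because it is $O(e^{\tilde\alpha t_a})$ as $t_a\to+\infty$. Dominated convergence gives $|\mathcal F_n|\ge e^{-C\re\theta_1}$.

Hence $\re\log E_n\le C(\re\theta_1)^2$, and the Laurent series has no positive powers of $e^{\theta_1}$. By symmetry it has no positive powers of any variable. It is homogeneous of degree zero, so it is constant. Lemma \ref{kin} then gives $E_n=E_0=1$. Both sides are analytic in $\alpha$ near the interval $|\alpha-\nu|\le1/2$, so the restriction $\tilde\alpha<0$ can be dropped.\qed

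\section{Form factors of the exponential fields}

\subsection{Proof of Theorem \ref{main}}

Proposition \ref{state} and Lemma \ref{normlem} give the eigenvector and its eigenvalue. Lemma \ref{dets} shows that the denominator in \eqref{result} is nonzero. It remains to evaluate $\Sigma$ in \eqref{Wfinal}.

Insert \eqref{F} in \eqref{Sigma} and put $t_a=v_a+i\pi$. The contour of \eqref{ff} then separates the poles correctly for every $I$. Apply \eqref{shift}. The factors $S(\theta_{jk})$ produced by $g$ cancel those in $\prod_{j\in I}\sigma(\theta_j)$, because $S(\la)S(-\la)=1$. We find that $\Sigma$ is the integral \eqref{F} at real $\theta$, with the extra factor
\[
\Xi=\sum_I(-e^{i\pi/\xi})^{|I|}\prod_{j\in I}\prod_w\frac{[w-\theta_j+\frac{i\pi}2]}{[w-\theta_j-\frac{i\pi}2]}\prod_{j\in I,\,k\notin I}\frac{[\theta_{jk}+i\pi]}{[\theta_{jk}]}
\]
in the integrand. Here $w$ runs over the $2n$ numbers $u_1,\dots,u_n,v_1,\dots,v_n$.

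This sum is a domain wall partition function. Izergin's formula \cite{Ize} states that
\begin{equation}\label{ize}
\langle{\Downarrow}|\prod_w\hat{\mathsf B}(w)|{\Uparrow}\rangle=\pm\frac{\prod_{w,j}[w-\theta_j+\frac{i\pi}2][w-\theta_j-\frac{i\pi}2]}{\prod_{j<k}[w_j-w_k][\theta_{jk}]}\det_{w,j}\frac{[i\pi]}{[w-\theta_j+\frac{i\pi}2][w-\theta_j-\frac{i\pi}2]} .
\end{equation}
Write each entry as
\[
\frac{[i\pi]}{[x+\frac{i\pi}2][x-\frac{i\pi}2]}=-e^{(x+i\pi/2)/\xi}\Big(\frac1{[x+\frac{i\pi}2]}-\frac{e^{i\pi/\xi}}{[x-\frac{i\pi}2]}\Big).
\]
Expand by columns and evaluate the Cauchy determinants. Up to a constant phase, this gives
\[
\Xi=\frac{e^{(\sum w-\sum\theta_j)/\xi}}{\prod_w\hat d(w)}\ \langle{\Downarrow}|\prod_a\hat{\mathsf B}(u_a)\prod_a\hat{\mathsf B}(v_a)|{\Uparrow}\rangle .
\]

Substitute this in \eqref{Wfinal}. The factors $\hat d(u_a)$ and $e^{u_a/\xi}$ cancel in modulus, and $\mathcal N_u$ normalizes the covector to $\langle\Psi_u|$. The remaining exponentials turn $\tilde\alpha$ into $\hat\alpha$. The definition of $g$ gives, for real $\la$,
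\[
|g(\la+i\pi)|=e^{\ell(\la)}\,|\tanh(\la/2)|\,g(\la),\qquad\text{hence}\qquad\kappa=\tfrac12g_0e^{\ell(0)} .
\]
The scalar factors therefore combine to $\prod_{j<k}|g(\theta_{jk}+i\pi)|/(n!\,(2\pi\xi g_0)^n)$. So the main term of \eqref{Wfinal} is $|\langle\Psi_u|f_\alpha(\theta)\rangle|$.\qed

\subsection{Proof of Corollary \ref{cont}}

Enlarge $\mathcal K$ slightly. As $N\to\infty$, $Z_b-\pi N$ tends to $l\sinh\la$ on compact sets. The system \eqref{hl}, \eqref{BY} is nondegenerate for large $l$. Hence it has lattice solutions that converge to $(\theta,u)$.

Our bounds are uniform in $N$. By Montel's theorem, along a subsequence the following converge locally uniformly: $Z_0-Z_b$, $Z_*-Z_b$, $h_0$, $h_*$, the two kernels $R$, and $\zeta$. The parameters $\tilde\theta,\tilde u,\Delta$ converge as well. By dominated convergence, the limits satisfy \eqref{ddv}, \eqref{hL}, the integral equation for $R$ in the proof of Lemma \ref{inv}, equation \eqref{nlie} and the equations of Proposition \ref{state}, with $l\sinh\la$ in place of $Z_b-\pi N$.

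In the limit, $\fa_0$ and $\fa_*$ are $O(e^{-cl\cosh\re\la})$ on $\im\la=\delta$. For large $l$ the limiting equations for the vacua and for $R$ are therefore contractions. The remaining equations have a unique small solution, as in Section 4. So the limits do not depend on the subsequence.

The large terms were cancelled exactly in Section 5. Every remainder there is a finite expression, an integral or a Fredholm series in the quantities just listed, with weights that decay exponentially and uniformly in $N$. By dominated convergence, the left side of \eqref{result} converges. The estimate of the limit follows from Theorem \ref{main}.\qed

\section{Conclusion and outlook}

\subsection{Results}

Starting from the Lax operator \eqref{mono} and the lattice field $\mathsf V_\alpha$, we have obtained:
\begin{itemize}
\item eigenstates with any number of soliton--antisoliton pairs, quantized by the Zamolodchikov S-matrix;
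\item the continuum limit of the moduli of their normalized matrix elements, in every sufficiently large volume;
\item the bootstrap form factors \eqref{ff} in the infinite volume limit, with their normalization.
\end{itemize}
The last point identifies this solution of the form factor equations with the exponential field. The estimate is uniform in the lattice spacing, so the two limits can be taken in either order. It also proves the finite volume formula of \cite{PT,FT,FPT} for these matrix elements.

\subsection{Comparison with previous results}

Rewriting Slavnov's determinant in a Fredholm form such as \eqref{scal} goes back to \cite{KKMST}. For the sine-Gordon model it was used in \cite{Buc}, and diagonal matrix elements were computed from the light-cone lattice in \cite{Heg}. Rigorous results on real Bethe roots were obtained in \cite{Koz}. The pattern of complex roots in Proposition \ref{state} is the one predicted in \cite{DL,BVV,DdV97}.

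The higher level Gaudin determinant was found in the norms in \cite{DGKS,KK2}. Fredholm determinants of a related type were reduced to finite ones for thermal form factors of the massive XXZ chain in \cite{BGKS}. In \cite{JMS}, deformed Abelian integrals were used to solve, in essence, the linear equation whose determinant is \eqref{D}. The relation between scalar products and domain wall partition functions is known from \cite{KM}.

Theorem \ref{main} includes the case $\Theta=0$, which is the twisted massless XXZ chain with anisotropy $\cos\pi\nu\in(0,1)$. For twist-changing overlaps of that chain, it shows that the Bethe ansatz determinants tend to the multiple integrals for any number of spinons. The analogous comparison for the isotropic chain was raised in \cite{KK2}.

\subsection{Outlook}

Several questions are not settled here. The bound $|\alpha|\le\frac12+\nu$ comes from the positivity \eqref{pos}; we expect the theorem to hold for $|\alpha|<1$. In the attractive regime this positivity fails and breathers appear, so Sections 3 and 4 need new arguments there. We have not followed the phases of the matrix elements, and we have not treated matrix elements between two excited states. Finally, the same limit remains open for the cyclic lattice of \cite{GMN}. Proposition \ref{fred} does not refer to any lattice, so it may be useful there too.

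\end{document}
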